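\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\AAA}{\mathrm{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vfi}{\varphi}
\newcommand{\scal}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Convergence of evolving hypersurfaces]{A short proof of the convergence of evolving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

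\begin{document}

\begin{abstract}
For a closed hypersurface immersed by $\psi:M^n\to\R^{n+1}$, with unit normal $\nu$, let
\[
\cF_m(\psi)=\int_M 1+|\nabla^m\nu|^2\,d\mu .
\]
Mantegazza and Pozzetta proved that, when $m>\lfloor n/2\rfloor$, every trajectory of the $L^2$--gradient flow of $\cF_m$ converges smoothly to a critical point, up to diffeomorphisms. We give a shorter proof, which also shows that the diffeomorphisms are unnecessary. Starting from the known global existence and precompactness of the flow and from the finite--dimensional \L ojasiewicz inequality, we prove that the velocity is integrable in time in every $C^k$ norm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n\ge1$. A smooth immersion $\psi:M\to\R^{n+1}$ determines a metric $g$ on $M$, its Levi--Civita connection $\nabla$, a volume measure $\mu$ and, locally, a unit normal $\nu$. For an integer $m\ge1$, set
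\[
\cF_m(\psi)=\int_M 1+|\nabla^m\nu|^2\,d\mu ,
\]
where $\nabla$ acts separately on the $n+1$ Cartesian components of $\nu$. For $n=m=1$ this is the elastic energy of a closed plane curve. Writing $\EE_m(\psi)\nu$ for the $L^2(\mu)$--gradient of $\cF_m$, the gradient flow starting from an immersion $\vfi_0$ is the solution $\vfi_t=\vfi(\cdot,t)$ of
\begin{equation}\label{eq:flow}
\partial_t\vfi_t=-\EE_m(\vfi_t)\,\nu_t,\qquad \vfi(\cdot,0)=\vfi_0 .
\end{equation}

These flows were introduced by Mantegazza~\cite{Ma02}, in connection with De~Giorgi's proposal to approximate singular geometric evolutions by smooth ones of higher order. He proved that for $m>\lfloor n/2\rfloor$ the solution exists for all time and is precompact modulo diffeomorphisms and translations (Theorem~\ref{thm:compact} below). This leaves open whether the hypersurface can drift to infinity or accumulate at several critical points. Mantegazza and Pozzetta~\cite[Theorem~1.1]{MP22} excluded both possibilities, by showing that $\vfi_t\circ\sigma_t$ converges smoothly for suitable diffeomorphisms $\sigma_t$ of $M$. We give a simpler proof of their theorem, with $\sigma_t=\id$.

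\begin{thm}\label{thm:main}
Let $m>\lfloor n/2\rfloor$, let $\vfi_0:M^n\to\R^{n+1}$ be a smooth immersion and let $\vfi:M\times[0,+\infty)\to\R^{n+1}$ be the unique smooth solution of~\eqref{eq:flow}. There is a smooth immersion $\vfi_\infty$, critical for $\cF_m$, such that
\[
\vfi_t\to\vfi_\infty\quad\text{in $C^k(M)$ as $t\to+\infty$, for every $k\in\N$.}
\]
In particular, all the hypersurfaces $\vfi_t(M)$ lie in one compact subset of $\R^{n+1}$.
\end{thm}

The proof in~\cite{MP22}, which is the only earlier one we know for general $n$ and $m$, extends the treatment of curves in~\cite{MP21,Po}. It linearizes the operator $\EE_m$, of order $2m+2$, and shows by commutation formulas, a minimization problem and elliptic regularity that the result is a Fredholm operator on $W^{2m+2,2}$. An abstract theorem based on~\cite{Ch03} then gives a \L ojasiewicz--Simon inequality. Finally, the flow is written as a time--dependent normal graph over one of its limit points, and a continuation argument, with estimates on all derivatives of the height function, keeps it in the region where the inequality holds.

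We also use a \L ojasiewicz--Simon inequality, but two changes remove most of this work. First, we prove the inequality in the energy space $W^{m+1,2}$. The hypothesis on $m$ says that $2m>n$, and this makes $\cF_m$ analytic there. The Hessian is then twice the identity plus a compact operator, as one sees from the top--order term of the integrand. So we never linearize $\EE_m$ and need no elliptic theory, and the reduction to finite dimensions is short enough to be given in full. Second, we do not follow the flow as a graph. We prove one estimate between quantities that do not depend on the parametrization, namely~\eqref{eq:key}. By compactness it suffices to check it along convergent sequences of time slices, so no continuation argument arises. This estimate integrates to a bound on the length of the trajectory in $C^k$.

The individual tools have precedents. The use of \L ojasiewicz's inequality~\cite{Lo} for evolution equations is due to Simon~\cite{Si83}, and the proof of Proposition~\ref{prop:abstract} is his reduction, specialized to a Hilbert space; see~\cite{Ch03,HJ,FM} for general versions. For energies of curves, gradient inequalities in the energy space appear in~\cite{OS,DF,AJ}. In particular, Okabe and Schrader~\cite{OS} obtain convergence without reparametrization for the $H^2$--gradient flow of the elastic energy. Making a gradient inequality uniform on a compact limit set is a standard device, see for instance~\cite{BST}. The interpolation that turns an $L^2$ gradient inequality into a $C^k$ length bound is used for the Ricci flow by Haslhofer and M\"uller~\cite{HM}, and the last step of our proof is the usual argument for passing to the limit in a geometric flow, as in~\cite[Section~14]{Ha82}. What is new here is the analysis of $\cF_m$ in its energy space and the way these tools are combined. No result of~\cite{MP22} is used.

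\subsection*{Notation and standard facts}
From now on $2m>n$. We fix a finite cover of $M$ by coordinate balls $B$, each relatively compact in a larger chart, and compute the $C^k$ and $W^{k,2}$ norms in these coordinates. The symbol $\partial^k$ stands for coordinate derivatives of order $k$, repeated indices are summed, and
\[
g_{ij}=\scal{\partial_i\psi,\partial_j\psi},\qquad G=\det(g_{ij}),\qquad d\mu=\sqrt G\,dx .
\]
Smooth convergence means convergence in every $C^k$. Constants $C$ may change from line to line.

\begin{remark}
We assume that $M$ is oriented, so that $\nu$ is globally defined. This loses nothing. If $M$ is not orientable, the lift of $\vfi_t$ to the oriented double cover still solves~\eqref{eq:flow}, and the conclusion of Theorem~\ref{thm:main} for the lift implies the one for $\vfi_t$.
\end{remark}

A map between open subsets of Banach spaces is \emph{analytic} if it is locally the sum of a normally convergent power series. Bounded multilinear maps are analytic, and so are compositions and derivatives of analytic maps. An analytic map with invertible differential at a point has an analytic local inverse there (see~\cite[Chapter~4]{BT}). We also use \L ojasiewicz's inequality~\cite{Lo}: if $\gamma$ is real analytic near $0\in\R^d$, there are $C>0$ and $\alpha\in(0,1/2]$ such that
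\begin{equation}\label{eq:Loj}
|\gamma(\xi)-\gamma(0)|^{1-\alpha}\le C\,|D\gamma(\xi)|\qquad\text{for all $\xi$ near $0$.}
\end{equation}

\section{Preliminary computations}

Set $V(\psi)=-\EE_m(\psi)\nu$. By~\cite[Theorem~3.7]{Ma02}, every smooth family of immersions $\psi_s$ satisfies
\begin{equation}\label{eq:first}
\frac{d}{ds}\cF_m(\psi_s)=-\int_M\scal{V(\psi_s),\partial_s\psi_s}\,d\mu_s ,
\end{equation}
and $\EE_m$ is a polynomial contraction of covariant derivatives of $\nu$ and of the second fundamental form $\AAA$. Its explicit form plays no role. We only need that $V(\psi_j)\to V(\psi)$ smoothly whenever $\psi_j\to\psi$ smoothly as immersions, and that
\[
\cF_m(\psi\circ\sigma-p)=\cF_m(\psi),\qquad V(\psi\circ\sigma-p)=V(\psi)\circ\sigma
\]
for all diffeomorphisms $\sigma$ of $M$ and all $p\in\R^{n+1}$.

Our only other preliminary is a count of derivatives. In a chart, an expression has \emph{weight} $k\ge0$ if it is a finite sum of terms
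\begin{equation}\label{eq:monomial}
a\,\partial^{k_1+1}\psi\cdots\partial^{k_r+1}\psi,\qquad k_i\ge1,\quad k_1+\dots+k_r=k .
\end{equation}
Here each factor is a partial derivative of a component of $\psi$, and $a$ is a fixed polynomial in $G^{-1/2}$ and the first derivatives of $\psi$. We write $\cp_k$ for any such expression.

\begin{lemma}\label{lem:weights}
The quantities $g^{ij}$, $\sqrt G$ and $\nu$ have weight $0$. For every smooth function $f$ and every $k\ge1$, the components of $\nabla^kf$ have the form
\begin{equation}\label{eq:cov}
\nabla^kf=\partial^kf+\sum_{l=1}^{k-1}\cp_{k-l}\,\partial^lf ,
\end{equation}
with a sum over the derivatives of order $l$ understood. In particular, $\nabla^m\nu$ has weight $m$.
\end{lemma}

\begin{proof}
The first claim follows from Cramer's rule and from $\nu=\pm G^{-1/2}\star(\partial_1\psi\wedge\dots\wedge\partial_n\psi)$, where $\star$ is the Euclidean Hodge operator. Weights add under multiplication, and a coordinate derivative raises the weight by one. The Christoffel symbols $\Gamma_{ij}^l=g^{lq}\scal{\partial_i\partial_j\psi,\partial_q\psi}$ have weight $1$. Since $\nabla^{k+1}f$ equals $\partial(\nabla^kf)$ minus a sum of products of Christoffel symbols and components of $\nabla^kf$, formula~\eqref{eq:cov} follows by induction. For the last claim, apply it to the components of $\nu$.
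\end{proof}

\section{Analysis of the second variation}

Fix a smooth immersion $\psi$, and let $g,\nabla,\mu,\nu$ refer to it. Let $\cH$ be the Hilbert space $W^{m+1,2}(M)$, with scalar product
\[
(v,w)=\sum_{l=0}^{m+1}\int_M\scal{\nabla^lv,\nabla^lw}\,d\mu
\]
and norm $\|\cdot\|$. As $2m>n$, the space $\cH$ embeds in $C^1(M)$. Hence $\psi_u=\psi+u\nu$ is an immersion for every $u$ in a small ball $U$ about $0\in\cH$. We denote its normal, connection and measure by $\nu_u,\nabla_u,\mu_u$.

\begin{prop}\label{prop:energy}
The function $\cE(u)=\cF_m(\psi_u)$, defined for smooth $u\in U$, extends analytically to $U$. If $L:\cH\to\cH$ is its Hessian at $0$, then $L-2\,\id$ is compact.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:weights} and a partition of unity, $\cE(u)$ is a finite sum of integrals
\begin{equation}\label{eq:terms}
\int_B\chi\,a\,\partial^{k_1+1}\psi_u\cdots\partial^{k_r+1}\psi_u\,dx .
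\end{equation}
Here $\chi$ is a fixed cutoff function, $a$ is as in~\eqref{eq:monomial} and is evaluated at $\psi_u$, and either $r=0$ or
\[
1\le k_i\le m,\qquad k_1+\dots+k_r=2m .
\]
The map $u\mapsto\partial\psi_u$ is continuous and affine into the Banach algebra $C^0(\overline B)$. On the positive functions of this algebra, $h\mapsto h^{-1/2}$ is analytic, by the binomial series. Thus $u\mapsto a\in C^0(\overline B)$ is analytic on $U$. Next, for $1\le k\le m$ we have the Sobolev embedding $W^{m-k,2}(B)\subseteq L^{2m/k}(B)$: it is trivial for $k=m$, and otherwise it holds because
\[
\frac12-\frac{k}{2m}=\frac{m-k}{2m}<\frac{m-k}{n}.
\]
So $u\mapsto\partial^{k+1}\psi_u\in L^{2m/k}(B)$ is continuous and affine. Since $\sum_i k_i/(2m)=1$ when $r>0$, H\"older's inequality shows that~\eqref{eq:terms} is a bounded multilinear form evaluated on analytic maps. This gives the analytic extension.

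For the Hessian, we isolate the derivatives of $u$ of order $m+1$. In a chart, $\nu_u=\cN(x,u,\partial u)$ for a smooth function $\cN(x,z,q)$. Differentiating $|\nu_{sv}|^2=1$ and $\scal{\nu_{sv},\partial_i\psi_{sv}}=0$ at $s=0$ gives
\[
\partial_s\nu_{sv}|_{s=0}=-g^{ij}\partial_iv\,\partial_j\psi,\qquad\text{hence}\qquad \cN_{q_i}(x,0,0)=-g^{ij}\partial_j\psi .
\]
In~\eqref{eq:cov}, written for $\psi_u$ with $k=m$ and $f=\nu_u$, the sum contains at most $m$ derivatives of $u$. Therefore
\[
\nabla_u^m\nu_u=\cN_{q_i}(x,u,\partial u)\,\partial^m\partial_iu+R(x,u,\dots,\partial^mu)
\]
with $R$ smooth. Regard the integrand of $\cE$ as a smooth function of $x$ and of the independent variables $u,\partial u,\dots,\partial^{m+1}u$. Where $u,\dots,\partial^mu$ all vanish, it equals
\[
\Bigl(1+\bigl|R(x,0)-g^{ij}(\partial^m\partial_iu)\,\partial_j\psi\bigr|_g^2\Bigr)\sqrt G .
\]
This is a quadratic polynomial in $\partial^{m+1}u$, with leading part $|\partial^{m+1}u|_g^2\sqrt G$. Differentiating twice under the integral sign, we find that for smooth $v,w$ the difference $(Lv,w)-2(v,w)$ is a finite sum of terms $\int_Bc\,\partial^iv\,\partial^jw\,dx$, with fixed bounded coefficients $c$, with $i,j\le m+1$ and with $\min\{i,j\}\le m$. By density, $T=L-2\,\id$ satisfies
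\[
|(Tv,w)|\le C\bigl(\|v\|\,\|w\|_{W^{m,2}}+\|v\|_{W^{m,2}}\|w\|\bigr)\qquad\text{for all }v,w\in\cH .
\]
If $v_j\to0$ weakly in $\cH$, then so does $Tv_j$, and both tend to $0$ in $W^{m,2}$ by Rellich's theorem. Taking $v=v_j$ and $w=Tv_j$ gives $\|Tv_j\|\to0$. Hence $T$ is compact.
\end{proof}

\section{Convergence}

We begin with Simon's reduction~\cite{Si83}, in the simple form that Proposition~\ref{prop:energy} allows.

\begin{prop}\label{prop:abstract}
Let $\cE$ be an analytic function near $0$ in a real Hilbert space $\cH$, with gradient $\cE'$. Suppose that its Hessian $L$ at $0$ differs from $2\,\id$ by a compact operator. Then there are $C>0$ and $\alpha\in(0,1/2]$ such that
\[
|\cE(u)-\cE(0)|^{1-\alpha}\le C\,\|\cE'(u)\|\qquad\text{for all $u$ near $0$.}
\]
\end{prop}

\begin{proof}
If $\cE'(0)\ne0$, this follows from continuity. So let $\cE'(0)=0$, and normalize $\cE(0)=0$. The kernel $K$ of $L$ is finite--dimensional; let $P$ be the orthogonal projection onto it. Since $L$ is self--adjoint, its range is orthogonal to $K$. Thus $L+P$ is injective, hence invertible by the Fredholm alternative. The map $\cE'+P$ therefore has an analytic local inverse $\Psi$ with $\Psi(0)=0$, and $\gamma=\cE\circ\Psi|_K$ is an analytic function of finitely many variables.

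For small $u$, put $w=\Psi(Pu)$ and $\delta=\|\cE'(u)\|$. Both $\Psi$ and $\cE'$ are Lipschitz near $0$. From $u=\Psi(\cE'(u)+Pu)$ we get $\|u-w\|\le C\delta$, and so $\|\cE'\|\le C\delta$ on the segment from $u$ to $w$. Consequently
\[
|\cE(u)-\gamma(Pu)|=|\cE(u)-\cE(w)|\le C\delta^2,\qquad |D\gamma(Pu)|\le C\|\cE'(w)\|\le C\delta .
\]
Applying~\eqref{eq:Loj} to $\gamma$ gives $|\cE(u)|\le C\delta^2+C\delta^{1/(1-\alpha)}\le C\delta^{1/(1-\alpha)}$, because $\delta$ is bounded and $1/(1-\alpha)\le2$.
\end{proof}

\begin{cor}\label{cor:LS}
For every smooth immersion $\psi$ there are $C>0$ and $\alpha\in(0,1/2]$ such that
\[
|\cF_m(\psi_u)-\cF_m(\psi)|^{1-\alpha}\le C\,\|V(\psi_u)\|_{L^2(\mu_u)}
\]
for all smooth $u$ that are small enough in $W^{m+1,2}(M)$.
\end{cor}

\begin{proof}
For small $u$ we have $\mu_u\le C\mu$. By~\eqref{eq:first}, for every smooth $v$,
\[
|(\cE'(u),v)|=\Bigl|\int_M\scal{V(\psi_u),\nu}\,v\,d\mu_u\Bigr|\le C\,\|V(\psi_u)\|_{L^2(\mu_u)}\|v\| .
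\]
Hence $\|\cE'(u)\|\le C\|V(\psi_u)\|_{L^2(\mu_u)}$, and Propositions~\ref{prop:energy} and~\ref{prop:abstract} apply.
\end{proof}

Like the proof in~\cite{MP22}, ours starts from the following result of Mantegazza.

\begin{thm}[{\cite[Theorems~7.8 and~8.2]{Ma02}}]\label{thm:compact}
Let $m>\lfloor n/2\rfloor$. For every smooth immersion $\vfi_0$, problem~\eqref{eq:flow} has a unique smooth solution on $M\times[0,+\infty)$, and $|\nabla^k\AAA|$ is bounded on $M\times[0,+\infty)$ for each $k$. Every sequence $t_j\to+\infty$ has a subsequence along which $\vfi_{t_j}\circ\sigma_j-p_j$ converges smoothly to an immersion $\psi:M\to\R^{n+1}$, for suitable diffeomorphisms $\sigma_j$ of $M$ and points $p_j\in\R^{n+1}$.
\end{thm}

We use the last assertion for arbitrary sequences of times. It follows from the curvature bounds and the volume bound $\mu_t(M)\le\cF_m(\vfi_0)$ by the compactness theorem for immersions, for which see also~\cite[Theorems~1.1 and~1.3]{Br}. The next lemma, a standard one, puts such a sequence in the form required by Corollary~\ref{cor:LS}.

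\begin{lemma}\label{lem:graph}
If $\psi_j$ converges smoothly to an immersion $\psi$, then for large $j$ there are diffeomorphisms $\tau_j$ of $M$ such that $\psi_j\circ\tau_j=\psi+u_j\nu$, with $u_j\to0$ smoothly.
\end{lemma}

\begin{proof}
Consider the map
\[
M\times M\times\R\to M\times\R^{n+1},\qquad (x,y,s)\mapsto\bigl(x,\psi(y)+s\nu(y)-\psi(x)\bigr).
\]
It sends the compact set $\{(x,x,0):x\in M\}$ bijectively onto $M\times\{0\}$, and its differential is invertible on that set. So it has a smooth local inverse $(x,z)\mapsto(x,Y(x,z),Z(x,z))$, defined near $M\times\{0\}$, with $Y(x,0)=x$ and $Z(x,0)=0$. Substituting $z=\psi_j(x)-\psi(x)$ produces maps $Y_j\to\id$ and $Z_j\to0$, both converging smoothly, with $\psi_j=\psi\circ Y_j+Z_j\,(\nu\circ Y_j)$. For large $j$ the map $Y_j$ is a diffeomorphism, and $Y_j^{-1}\to\id$ smoothly. Take $\tau_j=Y_j^{-1}$ and $u_j=Z_j\circ\tau_j$.
\end{proof}

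\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_t=V(\vfi_t)=\partial_t\vfi_t$. By~\eqref{eq:first} the energy is nonincreasing, so we can define
\[
e(t)=\cF_m(\vfi_t)-\lim_{s\to+\infty}\cF_m(\vfi_s),\qquad b(t)=\|V_t\|_{L^2(\mu_t)},\qquad S_k(t)=\sum_{l=0}^k\max_M|\nabla^lV_t| ,
\]
where $S_k(t)$ is computed with the metric $g_t$ of $\vfi_t$. These three numbers do not change if $\vfi_t$ is reparametrized or translated. We have $e'=-b^2$. If $e$ vanishes at some time, the flow is stationary from then on and there is nothing to prove. So assume that $e>0$.

\medskip
\emph{Step 1: each $S_k$ is integrable on $[0,+\infty)$.} Fix $k$. We claim that there is an integer $j\ge1$ such that
\begin{equation}\label{eq:key}
e(t)^{1-1/j}\,S_k(t)\le j\,b(t)^2\qquad\text{for all }t\ge j .
\end{equation}
This says that $S_k\le-j^2(e^{1/j})'$ on $[j,+\infty)$, so it gives $\int_j^{\infty}S_k\,dt\le j^2e(j)^{1/j}<+\infty$.

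If the claim is false, then for each $j$ the inequality in~\eqref{eq:key} fails at some time $t_j\ge j$. By Theorem~\ref{thm:compact} and Lemma~\ref{lem:graph}, for $j$ in an infinite subset of $\N$ the immersion $\vfi_{t_j}$ agrees, up to a diffeomorphism and a translation, with $\psi_{u_j}=\psi+u_j\nu$. Here $\psi$ is a fixed smooth immersion and $u_j\to0$ smoothly. In particular $\cF_m(\psi)=\lim_{s\to+\infty}\cF_m(\vfi_s)$. For large $j$, Corollary~\ref{cor:LS} gives
\begin{equation}\label{eq:one}
e(t_j)^{1-\alpha}\le C\,b(t_j),
\end{equation}
where $\alpha$ and $C$, like the constants below, do not depend on $j$.

The fields $W_j=V(\psi_{u_j})$ and the metrics of $\psi_{u_j}$ converge smoothly. Choose integers $s>k+n/2$ and $r\ge s/\alpha$. The Sobolev and interpolation inequalities on the fixed manifold $(M,g)$, with $g$ the metric of $\psi$, give
\begin{equation}\label{eq:two}
S_k(t_j)\le C\|W_j\|_{C^k}\le C\|W_j\|_{W^{s,2}}\le C\|W_j\|_{L^2}^{1-s/r}\|W_j\|_{W^{r,2}}^{s/r}\le C\,b(t_j)^{1-\alpha}.
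\end{equation}
In the last step we used that $W_j$ is bounded in $W^{r,2}$ and that $1-s/r\ge1-\alpha$. Raising~\eqref{eq:one} to the power $1+\alpha$ and multiplying by~\eqref{eq:two}, we obtain
\[
e(t_j)^{1-\alpha^2}S_k(t_j)\le C\,b(t_j)^2 .
\]
As soon as $e(t_j)\le1$, $1/j\le\alpha^2$ and $j\ge C$, this implies the inequality in~\eqref{eq:key} at $t_j$, a contradiction.

\medskip
\emph{Step 2: passage to fixed coordinates.} For every tangent vector $X$,
\[
|\partial_tg_t(X,X)|=2\,|\scal{dV_t(X),d\vfi_t(X)}|\le2S_1(t)\,g_t(X,X).
\]
By Step~1, it follows that $C^{-1}g_0\le g_t\le Cg_0$ for all $t$. Hence, in our fixed charts, $\partial\vfi_t$ and each coefficient $a$ in~\eqref{eq:monomial} are bounded uniformly in time, and the components of $\nabla^kV_t$ are bounded by $CS_k(t)$. We show by induction that
\begin{equation}\label{eq:length}
\int_0^{\infty}\|V_t\|_{C^k}\,dt<+\infty\qquad\text{for every }k\ge1 .
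\end{equation}
For $k=1$ this follows from $\|V_t\|_{C^1}\le CS_1(t)$. Let $k\ge2$ and assume~\eqref{eq:length} for $k-1$, so that $\vfi_t$ is bounded in $C^{k-1}$. A term~\eqref{eq:monomial} of weight at most $k-1$ contains no derivatives of order above $k$, and at most one factor of order $k$. Thus~\eqref{eq:cov}, applied to $f=V_t$, yields
\[
\|V_t\|_{C^k}\le C\,h(t)\,y(t),\qquad h(t)=S_k(t)+\|V_t\|_{C^{k-1}},\quad y(t)=1+\|\vfi_t\|_{C^k}.
\]
The function $h$ is integrable. Since $\partial_t\vfi_t=V_t$, we have $y(t)\le y(0)+C\int_0^th\,y$. By Gronwall's lemma $y$ is bounded, and~\eqref{eq:length} follows.

By~\eqref{eq:length}, $\vfi_t$ converges in every $C^k(M)$ to a smooth map $\vfi_\infty$, which is an immersion because $g_t\ge C^{-1}g_0$. Then $V_t\to V(\vfi_\infty)$ uniformly, and~\eqref{eq:length} forces $V(\vfi_\infty)=0$. So $\vfi_\infty$ is a critical point of $\cF_m$. Finally, \eqref{eq:length} bounds $|\vfi_t-\vfi_0|$ uniformly in $t$, so the whole flow stays in a fixed ball.
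\end{proof}

\end{document}
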